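\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\mf}{\mathfrak}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\G}{\mathfrak g}
\newcommand{\SG}{\overline{\mathfrak g}}
\newcommand{\U}{\mathfrak u}
\newcommand{\Le}{\mathfrak l}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Sch}{\mathbb S}
\newcommand{\Par}{\mathcal P}
\newcommand{\tr}{\mathfrak{tr}\,}
\newcommand{\Ho}{\mathrm H}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\str}{\operatorname{str}}

\begin{document}

\title[Kostant homology by truncation]
{A short proof of the Kostant homology formula for oscillator modules of Lie superalgebras}
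\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the formula of Cheng, Kwon and Wang for the
Kostant homology groups of the oscillator modules of the general linear
and ortho-symplectic Lie superalgebras. A single truncation lemma shows
that the multiplicities in these groups do not depend on the superspace
from which the superalgebra is built. For a purely odd superspace the
superalgebra is a classical Lie algebra and the module is finite
dimensional, so Kostant's original theorem gives the answer. No Howe
duality, Casimir operator, odd reflection or superalgebra of infinite
rank is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Kostant's theorem \cite{Ko} expresses the homology of the nilradical of a
parabolic subalgebra, with coefficients in a finite dimensional simple
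module, through minimal coset representatives in the Weyl group. Enright
\cite{En} found an analogue for unitarizable highest weight modules.
Cheng, Kwon and Wang \cite[Theorem 5.7]{CKW} proved a formula of the same
kind for the oscillator modules of the Lie superalgebras $\SG$ in
Table~1. These are the simple $\SG$-modules that Howe duality pairs with
representations of the group $G$. The Weyl group in their formula is that
of the infinite rank Lie algebra $\mf x_\infty$, the limit of the
classical series in the last column.

\medskip
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Type $\mf x$ & $\SG$ & $G$ & Classical series\\ \hline
$\mf a$ & $\gl(p+m|q+n)$ & ${\rm GL}(d)$ & $\gl(2N)$\\ \hline
$\mf b$ & $\mf{spo}(2m|2n+1)$ & ${\rm Pin}(d)$, $d$ even & $\mf{so}(2N+1)$\\ \hline
$\mf c$ & $\mf{osp}(2m|2n)$ & ${\rm Sp}(d)$, $d$ even & $\mf{sp}(2N)$\\ \hline
$\mf d$ & $\mf{spo}(2m|2n)$ & ${\rm O}(d)$ & $\mf{so}(2N)$\\ \hline
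\end{tabular}

\smallskip Table 1: The four types
\end{center}
\medskip

The proof in \cite{CKW} derives a character formula from two Howe
dualities for each $G$, one of them established there for the purpose. It
then compares Casimir eigenvalues type by type, and concludes with the
Kac--Moody version of Kostant's theorem and the Euler--Poincar\'e
principle.

\subsection{}
Our goal is to prove the formula directly, in all four types at once. Each
$\SG$ is built from a superspace $E$, and the homology groups in question
are direct sums of Schur functors of $E$, twisted by a character. We show
that when $E$ is replaced by a direct summand, the simple module and its
chain complex are replaced by one eigenspace of one element of $\SG$.
Since any two superspaces $E$ and $F$ are summands of $E\oplus F$, a Schur
functor that is non-zero on both has the same multiplicity for both. We
then take $F$ purely odd and large. This turns $\SG$ into the Lie algebra
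in the last column of Table~1, and the oscillator module into a finite
dimensional module.

The argument rests on two classical results, which are also used in
\cite{CKW}: Schur--Weyl duality for $\gl(m|n)$, and Kostant's theorem,
here for finite dimensional Lie algebras. No result of \cite{CKW} is used.

\subsection{}
The closest earlier work is the super duality of Cheng and Lam \cite{CL}
and of Cheng, Lam and Wang \cite{CLW} (see also \cite[Chapter 6]{CW}). The
idea of comparing two algebras by truncating modules of a larger
superalgebra is theirs. They introduce three algebras of infinite rank, a
module category for each, and two functors $T$ and $\overline T$ between
these categories. They show by odd reflections that the functors respect
simple modules \cite[Theorem 4.6]{CLW}, match the homology groups
\cite[Section 4.5]{CLW}, and return to finite rank by further truncation
functors \cite[Lemma 3.2]{CLW}. Huang, Lam and To \cite{HLT} recovered
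cases of Enright's formula in this way, and Kwon, Lee and Okado \cite{KLO}
use the same scheme for quantum oscillator modules.

Our Lemma~\ref{lem:trunc} is a basis-free form of the truncation lemma of
\cite{CLW}. The simplification comes from stating it for an arbitrary
direct summand, and from recognizing a simple module by its invariants
under the nilradical instead of by a highest weight vector. The one lemma
then does the work of $T$, of $\overline T$ and of the passage to finite
rank. Since no Borel subalgebra enters its proof, none has to be changed,
and the odd reflections disappear together with the superalgebras of
infinite rank and their categories. Super duality also gives an
equivalence of categories, which we neither need nor reprove.

The principle behind Lemma~\ref{lem:trunc}(2), that an extreme eigenspace
of a simple module is simple over a Levi subalgebra, is classical
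(cf.~\cite{Sm}). Schur functors were used to compute such homology groups
for even $E$, by a geometric method, by Sam, Snowden and Weyman \cite{SSW}
and by Sam and Snowden \cite{SS}. Kapranov and Serganova \cite{KS}
construct an explicit resolution of the spin/oscillator module (type
$\mf b$ with $d=1$), and point out that exactness of a sequence of
polynomial functors can be tested on purely odd spaces.

\subsection{}
Section~\ref{sec:setup} fixes the notation and states the two classical
results. Section~\ref{sec:trunc} contains the truncation lemma. The
homology formula is proved in Section~\ref{sec:homology}, where it is also
put in the form given in \cite{CKW}.

\subsection{Notations}
The ground field is $\C$. We write $\N=\{1,2,\ldots\}$ and
$\Z_+=\N\cup\{0\}$. Symmetric and exterior powers are taken in the super
sense. As in \cite{CKW}, a simple module is not distinguished from its
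parity shift. The conjugate of a partition $\mu$ is $\mu'$, and
$\langle a\rangle=\max\{a,0\}$.

We fix a type $\mf x\in\{\mf{a,b,c,d}\}$ and an integer $d\in\Z_+$. In
types $\mf{b,c,d}$ the letter $E$ denotes a finite dimensional superspace,
and $\Par$ is the set of partitions. In type $\mf a$ the superspace comes
with a decomposition $E=E_+\oplus E_-$, which all direct sums are assumed
to respect, and $\Par$ is the set of pairs of partitions
$\mu=(\mu^+,\mu^-)$.

\section{Lie superalgebras and their oscillator modules}\label{sec:setup}

In this section we describe the algebras, the modules and the Weyl group
that appear in the formula.

\subsection{The Lie superalgebras $\G(E)$}
In type $\mf a$ put $V=E_+\oplus E_-^*$ and $\G(E)=\gl(V)$. In the other
types put $V=E\oplus Z\oplus E^*$, where $Z=\C^{0|1}$ in type $\mf b$ and
$Z=0$ otherwise. Give $V$ an even non-degenerate bilinear form for which
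$E$ and $E^*$ are isotropic, naturally paired, and orthogonal to $Z$. The
form is taken supersymmetric in type $\mf c$ and skew-supersymmetric in
types $\mf{b,d}$. Let $\G(E)\subseteq\gl(V)$ be the Lie superalgebra
preserving it. Its adjoint module is $\La^2V$ in type $\mf c$ and $S^2V$
in types $\mf{b,d}$. The superalgebra $\SG$ of Table~1 is $\G(E)$ for
$E=\C^{m|n}$, or in type $\mf a$ for $E_+=\C^{m|n}$ and $E_-^*=\C^{p|q}$.

Let $\Le(E)=\gl(E_+)\oplus\gl(E_-)$ in type $\mf a$, and $\Le(E)=\gl(E)$
otherwise. It is embedded in $\G(E)$ by its natural action on $V$. Let
$z\in\Le(E)$ be the identity map of $E$. Then
\[
\G(E)=\U_+(E)\oplus\Le(E)\oplus\U_-(E),
\]
where ${\rm ad}\,z$ has positive integer eigenvalues on $\U_-(E)$ and
negative integer eigenvalues on $\U_+(E)$. These signs agree with
\cite{CKW}. As $\Le(E)$-modules,
\begin{equation}\label{eq:u}
\U_-(E)\cong
\begin{cases}
E_+\otimes E_-, & \mf x=\mf a,\\
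S^2E\oplus(E\otimes Z), & \mf x=\mf b,\\
\La^2E, & \mf x=\mf c,\\
S^2E, & \mf x=\mf d,
\end{cases}
\qquad\qquad \U_+(E)\cong\U_-(E)^*.
\end{equation}

\subsection{Modules of the Levi subalgebra}
For a partition $\mu$ of $r$, let $M_\mu$ be the corresponding simple
module of the symmetric group $\mf S_r$. For a superspace $A$ put
$\Sch_\mu(A)={\rm Hom}_{\mf S_r}(M_\mu,A^{\otimes r})$, where $\mf S_r$
permutes the factors with the sign rule. Thus the $\gl(A)$-module
$A^{\otimes r}$ is a direct sum of modules $\Sch_\mu(A)$. Let
$\varepsilon_1,\ldots,\varepsilon_m$ and $\delta_1,\ldots,\delta_n$ be the
weights of the even and the odd basis vectors of $\C^{m|n}$.

\begin{prop}\label{prop:schur}
{\rm(\cite{BR,Se}; see \cite[Theorem 3.11]{CW})}
The $\gl(m|n)$-module $\Sch_\mu(\C^{m|n})$ is non-zero if and only if
$\mu_{m+1}\le n$. In that case it is simple, and its highest weight for
the standard Borel subalgebra is
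\[
\mu^\natural=\sum_{i=1}^m\mu_i\varepsilon_i
+\sum_{j=1}^n\langle\mu'_j-m\rangle\delta_j .
\]
In particular, the non-zero $\Sch_\mu(\C^{m|n})$ are pairwise
non-isomorphic.
\end{prop}

In type $\mf a$ we put
$\Sch_\mu(E)=\Sch_{\mu^+}(E_+)\otimes\Sch_{\mu^-}(E_-)$, an outer tensor
product of simple highest weight modules when it is non-zero. Define a
character $\chi$ of $\Le(E)$ by $\chi=d\str_{E_-}$ in type $\mf a$ and
$\chi=\frac d2\str_E$ otherwise, and set
\[
R_\mu(E)=\Sch_\mu(E)\otimes\C_\chi,\qquad \mu\in\Par .
\]
The non-zero $R_\mu(E)$ are pairwise non-isomorphic simple
$\Le(E)$-modules.

\subsection{The modules $L_\la(E)$}
Let $\la\in\Par$. If $R_\la(E)=0$, put $L_\la(E)=0$. Otherwise let
$\U_+(E)$ act by zero on $R_\la(E)$, and induce from
$\Le(E)\oplus\U_+(E)$ to $\G(E)$. The lowest $z$-eigenspace of the induced
module is $R_\la(E)$, which is simple and generates. So there is a unique
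simple quotient $L_\la(E)$, and it contains $R_\la(E)$.

We write
\[
\Ho_k(E,\la)=\Ho_k(\U_-(E);L_\la(E))
\]
for the homology of the Chevalley--Eilenberg complex
$C_k(E,\la)=\La^k\U_-(E)\otimes L_\la(E)$. Its differential is a signed
sum of terms in which either two factors from $\U_-(E)$ are bracketed or
one of them acts on $L_\la(E)$. It commutes with $\Le(E)$.

\begin{lem}\label{lem:basic}
Let $L=L_\la(E)$ and $R=R_\la(E)$.
\begin{itemize}
\item[(1)] We have $L=U(\U_-(E))R$ and $L^{\U_+(E)}=R$.
\item[(2)] $\Ho_k(E,\la)$ is a direct sum of modules $R_\mu(E)$, each with
finite multiplicity.
\end{itemize}
\end{lem}

\begin{proof}
(1) The first equality is the PBW theorem. The space
$L^{\U_+(E)}$ contains $R$ and is $z$-stable. If it were larger, it would
contain a homogeneous $z$-eigenvector $v$ with eigenvalue above that of
$R$. The submodule $U(\U_-(E))U(\Le(E))v$ generated by $v$ would then meet
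$R$ trivially, contradicting the simplicity of $L$.

(2) By (1) and \eqref{eq:u}, $\Ho_k(E,\la)\otimes\C_{-\chi}$ is a
subquotient of a direct sum of tensor powers of $E$ and their parity
shifts, and its $z$-eigenspaces are finite dimensional. Now apply
Proposition~\ref{prop:schur}.
\end{proof}

\subsection{The infinite Weyl group}
The Lie algebra $\mf x_\infty$ has simple roots $\alpha_i$, with $i\in\Z$
in type $\mf a$ and $i\in\Z_+$ otherwise. Here
$\alpha_i=\ep_i-\ep_{i+1}$ for $i\ne0$, and $\alpha_0$ is given in
Table~2. Let $\La_0$ be the fundamental weight at the node $0$. Declaring
the $\ep_j$ orthonormal, we have
\[
\langle\La_0,\alpha_i^\vee\rangle=\delta_{i0},\qquad
\langle\ep_j,\alpha_i^\vee\rangle=2(\ep_j|\alpha_i)/(\alpha_i|\alpha_i).
\]
With $c$ as in Table~2, define for $\mu\in\Par$
\[
\La(\mu)=
\begin{cases}
c\La_0+\sum_{j\ge1}(\mu^+)'_j\ep_j-\sum_{j\ge1}(\mu^-)'_j\ep_{1-j},
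 & \mf x=\mf a,\\
c\La_0+\sum_{j\ge1}\mu'_j\ep_j, & \mf x=\mf{b,c,d}.
\end{cases}
\]

\medskip
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$\mf x$ & $\alpha_0$ & $c$ & $\langle\La(\la),\alpha_0^\vee\rangle$\\ \hline
$\mf a$ & $\ep_0-\ep_1$ & $d$ & $d-(\la^+)'_1-(\la^-)'_1$\\ \hline
$\mf b$ & $-\ep_1$ & $d$ & $d-2\la'_1$\\ \hline
$\mf c$ & $-2\ep_1$ & $d/2$ & $d/2-\la'_1$\\ \hline
$\mf d$ & $-\ep_1-\ep_2$ & $d$ & $d-\la'_1-\la'_2$\\ \hline
\end{tabular}

\smallskip Table 2: The node $0$
\end{center}
\medskip

We call $\la\in\Par$ \emph{admissible} if the entry in the last column
lies in $\Z_+$, that is, if $\La(\la)$ is dominant integral. For $G$ as in
Table~1, the admissible $\la$ form the set $\Par(G)$ of \cite{CKW}. (A
highest weight of ${\rm GL}(d)$ is recorded by the partition $\la^+$ of
its positive entries and the partition $\la^-$ of the absolute values of
its negative entries.) The \emph{oscillator modules} are the non-zero
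$L_\la(E)$ with $\la\in\Par(G)$; the highest weights are compared with
those of \cite{CKW} in Section~\ref{sec:CKW}.

The Weyl group $W$ is generated by the simple reflections $s_i$, and its
dot action is determined by
\begin{equation}\label{eq:dot}
s_i\circ\gamma=\gamma-(\langle\gamma,\alpha_i^\vee\rangle+1)\alpha_i .
\end{equation}
Let $W^0_k$ be the set of $w\in W$ of length $k$ such that $s_iw$ is
longer than $w$ for all $i\ne0$. Suppose that $\la$ is admissible and
$w\in W^0_k$. Then $w\circ\La(\la)-c\La_0$ is a finite integral
combination of the $\ep_j$. It pairs non-negatively with $\alpha_i^\vee$
for $i\neq0$, because $w^{-1}\alpha_i$ is a positive root. Hence
\[
w\circ\La(\la)=\La(\la[w])\qquad\text{for a unique }\la[w]\in\Par .
\]

\begin{prop}\label{prop:kostant}
{\rm(Kostant \cite{Ko})}
Let $\mf k=\U_+\oplus\Le\oplus\U_-$ be a standard parabolic decomposition
of a finite dimensional reductive Lie algebra, and let $\gamma$ be a
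dominant integral weight. Write $L(\mf k,\gamma)$ and $L(\Le,\gamma)$ for
the simple modules of highest weight $\gamma$. Then, as $\Le$-modules,
\[
\Ho_k(\U_-;L(\mf k,\gamma))\cong\bigoplus_w L(\Le,w\circ\gamma),
\]
where $w$ runs over the elements of length $k$ in the Weyl group of
$\mf k$ such that $sw$ is longer than $w$ for every simple reflection $s$
of $\Le$.
\end{prop}

\section{Truncation to a direct summand}\label{sec:trunc}

In this section we show that the multiplicities in
Lemma~\ref{lem:basic}(2) do not depend on $E$.

\subsection{The truncation lemma}
Let $E=E'\oplus E''$. Extension by zero embeds $\G(E')$ in $\G(E)$,
compatibly with $\Le$, $\U_\pm$ and $\chi$. Let $h\in\Le(E)$ be the
projection onto $E''$ along $E'$. It commutes with $\G(E')$. For an
$\Le(E)$-module $M$ put
\[
\tr M=\{\,v\in M\mid hv=\chi(h)v\,\}.
\]
This is an $\Le(E')$-module, and it is a $\G(E')$-module if $M$ is a
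$\G(E)$-module.

\begin{lem}\label{lem:trunc}
For all $\la\in\Par$ and $k\in\Z_+$ we have
\begin{itemize}
\item[(1)] $\tr R_\la(E)\cong R_\la(E')$ as $\Le(E')$-modules,
\item[(2)] $\tr L_\la(E)\cong L_\la(E')$ as $\G(E')$-modules,
\item[(3)] $\tr\Ho_k(E,\la)\cong\Ho_k(E',\la)$ as $\Le(E')$-modules.
\end{itemize}
\end{lem}

\begin{proof}
By \emph{degree} we mean the eigenvalue of $h$ on $E^{\otimes r}$ and on
$\U_\pm(E)$, and the eigenvalue of $h-\chi(h)$ on $R=R_\la(E)$, on
$L=L_\la(E)$ and on $C_k(E,\la)$. Thus $\mf{tr}$ takes the part of degree
zero. On $E^{\otimes r}$ the degree counts the tensor factors from $E''$.
So it is non-negative, and the part of degree zero is
$(E')^{\otimes r}$. In the same way \eqref{eq:u} gives
\begin{equation}\label{eq:split}
\U_\pm(E)=\U_\pm(E')\oplus\mf n_\pm ,
\end{equation}
where $\U_\pm(E')$ has degree zero, $\mf n_-$ has only positive degrees,
and $\mf n_+$ has only negative degrees.

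(1) Apply ${\rm Hom}_{\mf S_r}(M_\la,-)$ to the grading of
$E^{\otimes r}$ (in type $\mf a$, do this for $E_+$ and for $E_-$). We
find that $R$ has no negative degrees and that $R':=\tr R$ is $R_\la(E')$.

(2) By \eqref{eq:split} and $L=U(\U_-(E))R$, the module $L$ has no
negative degrees, and
\[
\tr L=U(\U_-(E'))R' .
\]
If $R'=0$, we are done. Otherwise let $M$ be a non-zero
$\G(E')$-submodule of $\tr L$. Choose an eigenvector $v\in M$ of
$z-h\in\Le(E')$ with the least possible eigenvalue. Then $\U_+(E')v=0$.
Also $\mf n_+v=0$, since $L$ has no negative degrees. By
Lemma~\ref{lem:basic}(1), $v$ lies in $R\cap\tr L=R'$. As $R'$ is simple
over $\Le(E')$, we get $M\supseteq R'$, and so $M=\tr L$. Thus $\tr L$ is
simple. It contains $R_\la(E')$, killed by $\U_+(E')$, so it is
$L_\la(E')$.

(3) The differential preserves degrees. Neither $\U_-(E)$ nor $L$ has
negative degrees, so the part of degree zero of $C_\bullet(E,\la)$ is the
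subcomplex $\La^\bullet\U_-(E')\otimes\tr L$. By (2) this is
$C_\bullet(E',\la)$. Now take homology.
\end{proof}

\subsection{Independence of the superspace}

\begin{prop}\label{prop:indep}
Let $\la,\mu\in\Par$, and let $E$ and $F$ be superspaces with
$R_\mu(E)\ne0$ and $R_\mu(F)\ne0$. Then the multiplicity of $R_\mu(E)$ in
$\Ho_k(E,\la)$ equals that of $R_\mu(F)$ in $\Ho_k(F,\la)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:basic}(2) we can write
$\Ho_k(E\oplus F,\la)\cong\bigoplus_\nu R_\nu(E\oplus F)^{\oplus a_\nu}$.
Truncating once to $E$ and once to $F$, we obtain from
Lemma~\ref{lem:trunc}
\[
\Ho_k(E,\la)\cong\bigoplus_\nu R_\nu(E)^{\oplus a_\nu},\qquad
\Ho_k(F,\la)\cong\bigoplus_\nu R_\nu(F)^{\oplus a_\nu}.
\]
Both multiplicities are therefore $a_\mu$.
\end{proof}

\section{Kostant homology formulas for oscillator modules}\label{sec:homology}

\subsection{The homology formula}

\begin{thm}\label{thm:main}
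Let $\la\in\Par$ be admissible. For every $E$ and every $k\in\Z_+$ there
is an isomorphism of $\Le(E)$-modules
\[
\Ho_k(\U_-(E);L_\la(E))\cong\bigoplus_{w\in W^0_k}R_{\la[w]}(E).
\]
\end{thm}

\begin{proof}
Fix $\mu\in\Par$ with $R_\mu(E)\neq0$, and let $a$ be the multiplicity of
$R_\mu(E)$ on the left. By Lemma~\ref{lem:basic}(2), it suffices to show
that $a$ is the number of $w\in W^0_k$ with $w\circ\La(\la)=\La(\mu)$.

Take any $N\ge2$ such that no part of $\la$ or $\mu$ exceeds $N$. Let
$F=\C^{0|N}$, and call its weights $\ep_1,\ldots,\ep_N$. In type $\mf a$
let instead $F_+$ and $F_-^*$ both be $\C^{0|N}$, with weights
$\ep_1,\ldots,\ep_N$ and $\ep_0,\ldots,\ep_{1-N}$, respectively. The space
$V$ attached to $F$ is purely odd, so $\G(F)$ is the Lie algebra in the
last column of Table~1. The $\alpha_i$ with $|i|<N$ are simple roots for
it, and $\U_+(F)\oplus\Le(F)\oplus\U_-(F)$ is the standard parabolic
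decomposition obtained by deleting the node $0$. Its Weyl group is
$W_N=\langle s_i\mid|i|<N\rangle\subseteq W$. The elements of $W_N$ that
occur in Proposition~\ref{prop:kostant} are those of $W^0_k\cap W_N$,
since $s_iw$ is longer than $w$ whenever $w\in W_N$ and $|i|\ge N$.

By Proposition~\ref{prop:schur}, $R_\la(F)$ and $R_\mu(F)$ are non-zero,
and their highest weights are obtained from $\La(\la)$ and $\La(\mu)$ by
replacing $c\La_0$ with
\[
\chi=
\begin{cases}
d(\ep_0+\cdots+\ep_{1-N}), & \mf x=\mf a,\\
-\frac d2(\ep_1+\cdots+\ep_N), & \mf x=\mf{b,c,d}.
\end{cases}
\]
Table~2 shows that
$\langle\chi,\alpha_i^\vee\rangle=c\,\delta_{i0}
=\langle c\La_0,\alpha_i^\vee\rangle$ for $|i|<N$. So this replacement
preserves the pairings with the simple coroots of $\G(F)$, and by
\eqref{eq:dot} it commutes with the dot action of $W_N$. In particular the
highest weight of $L_\la(F)$ is dominant integral.
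Propositions~\ref{prop:indep} and \ref{prop:kostant} now give
\[
a=\#\{\,w\in W^0_k\cap W_N\mid w\circ\La(\la)=\La(\mu)\,\}.
\]
This holds for all large $N$, and $W$ is the increasing union of the
$W_N$. The theorem follows.
\end{proof}

\subsection{The formula in terms of highest weights}\label{sec:CKW}
It remains to translate Theorem~\ref{thm:main} into the notation of
\cite{CKW}. Choose $E$ with $\G(E)=\SG$ as in Table~1, and write
$\overline\Le=\Le(E)$ and $\overline\U_\pm=\U_\pm(E)$. Call $\mu\in\Par$ a
\emph{hook} if $R_\mu(E)\ne0$. This means $\mu_{m+1}\le n$, or in type
$\mf a$ that $\mu^+_{m+1}\le n$ and $\mu^-_{p+1}\le q$.

The Borel subalgebra of $\SG$ used in \cite{CKW} is the sum of
$\overline\U_+$ and a Borel subalgebra of $\overline\Le$. The latter is
the standard one in types $\mf{b,c,d}$. In type $\mf a$ it is given by
ordering the weights of $V$ as
$\varepsilon_{-p},\ldots,\varepsilon_{-1}$,
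$\delta_{-q},\ldots,\delta_{-1}$,
$\varepsilon_1,\ldots,\varepsilon_m$, $\delta_1,\ldots,\delta_n$.
By Proposition~\ref{prop:schur}, for a hook $\mu$ both $R_\mu(E)$ and
$L_\mu(E)$ have highest weight
\[
\La_f(\mu)=
\sum_{i=1}^m\Bigl(\mu_i+\frac d2\Bigr)\varepsilon_i
+\sum_{j=1}^n\Bigl(\langle\mu'_j-m\rangle-\frac d2\Bigr)\delta_j
\]
in types $\mf{b,c,d}$, and
\[
\La_f(\mu)=(\mu^+)^\natural
-\sum_{j=1}^q\bigl((\mu^-)'_j-d\bigr)\delta_{-j}
-\sum_{i=1}^p\bigl(\langle\mu^-_i-q\rangle+d\bigr)\varepsilon_{-i}
\]
in type $\mf a$. (In $E_-$ the odd vectors come first, so we apply
Proposition~\ref{prop:schur} to the parity shift of $E_-$, which
conjugates the partition.) These are the weights $\La_f^{\mf x}(\mu)$ of
\cite{CKW}.

In \cite{CKW} the algebras $\SG$ and $\overline\Le$ are enlarged by a
direct summand $\C K$. The central element $K$ acts on all modules
concerned by $d$ in type $\mf a$ and by $d/2$ otherwise, so it has no
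effect on the homology. The weight $\La_f(\mu)$, extended by this value on
$K$, is denoted by $\widehat\La_f(\mu)$. The bijection $\vartheta$ of
\cite{CKW} is given on hooks by $\vartheta(\La(\mu))=\widehat\La_f(\mu)$.

We normalize characters by dropping the factors $e^\chi$ and
$e^{c\La_0}$. Let $\U_+\oplus\Le\oplus\U_-$ be the parabolic decomposition
of $\mf x_\infty$ at the node $0$. Then $\ch L(\Le,\La(\mu))$ is the Schur
function $s_{\mu'}$, or a product of two such functions in type $\mf a$.
The map $\omega^{\mf x}$ of \cite{CKW} is the specialization of symmetric
functions that sends it to the hook Schur polynomial $\ch\Sch_\mu(E)$.

\begin{cor}\label{cor:CKW}
{\rm(\cite[Theorem 5.7]{CKW})}
Let $\la\in\Par(G)$ be a hook, and let $(W^0_k)'$ be the set of
$w\in W^0_k$ for which $\la[w]$ is a hook. Then, as
$\overline\Le$-modules,
\[
\Ho_k\bigl(\overline\U_-;L(\SG,\widehat\La_f(\la))\bigr)\cong
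\bigoplus_{w\in(W^0_k)'}L\bigl(\overline\Le,\vartheta(w\circ\La(\la))\bigr).
\]
Moreover,
\[
\ch\Ho_k\bigl(\overline\U_-;L(\SG,\widehat\La_f(\la))\bigr)
=\omega^{\mf x}\bigl(\ch\Ho_k(\U_-;L(\mf x_\infty,\La(\la)))\bigr).
\]
\end{cor}

\begin{proof}
The isomorphism is Theorem~\ref{thm:main} with the zero summands left out.
The identity of characters follows by comparing that theorem, term by
term, with Kostant's formula for $\mf x_\infty$ \cite{GL,J}, namely
$\Ho_k(\U_-;L(\mf x_\infty,\La(\la)))\cong
\bigoplus_{w\in W^0_k}L(\Le,w\circ\La(\la))$.
\end{proof}

\begin{rem}
For $G={\rm O}(2\ell)$, the formula is stated in \cite{CKW} only for the
direct sum of the modules attached to $\la$ and $\tilde\la$, where
$\tilde\la$ is $\la$ with its first column replaced by one of length
$d-\la'_1$. That statement is the sum of the two instances of
Theorem~\ref{thm:main} for $\la$ and $\tilde\la$, a module attached to a
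non-hook being read as zero. Here, as in the approach through super
duality, the two summands are obtained separately.
Theorem~\ref{thm:main} also allows odd $d$ in type $\mf b$.
\end{rem}

\begin{rem}
The character formula, which is an input to the proof in \cite{CKW}, is
now a consequence. The $z$-eigenspaces of $C_\bullet(E,\la)$ are finite
dimensional, so the Euler--Poincar\'e principle applies. For admissible
$\la$ it gives the normalized character
\[
\ch L_\la(E)=
\frac{\prod_{\beta\ {\rm odd}}(1+e^\beta)}
     {\prod_{\beta\ {\rm even}}(1-e^\beta)}
\sum_{k\ge0}(-1)^k\sum_{w\in W^0_k}\ch\Sch_{\la[w]}(E),
\]
where $\beta$ runs over the roots of $\U_-(E)$.
\end{rem}

\begin{thebibliography}{CKW}

\bibitem[BR]{BR} A.~Berele and A.~Regev, \emph{Hook Young diagrams with
applications to combinatorics and to representations of Lie
superalgebras}, Adv. Math. \textbf{64} (1987), 118--175.

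\bibitem[CKW]{CKW} S.-J.~Cheng, J.-H.~Kwon and W.~Wang, \emph{Kostant
homology formulas for oscillator modules of Lie superalgebras}, Adv. Math.
\textbf{224} (2010), 1548--1588. Numbering refers to arXiv:0901.0247.

\bibitem[CL]{CL} S.-J.~Cheng and N.~Lam, \emph{Irreducible characters of
general linear superalgebra and super duality}, Comm. Math. Phys.
\textbf{298} (2010), 645--672.

\bibitem[CLW]{CLW} S.-J.~Cheng, N.~Lam and W.~Wang, \emph{Super duality
and irreducible characters of ortho-symplectic Lie superalgebras}, Invent.
Math. \textbf{183} (2011), 189--224.

\bibitem[CW]{CW} S.-J.~Cheng and W.~Wang, \emph{Dualities and
Representations of Lie Superalgebras}, Graduate Studies in Mathematics
\textbf{144}, Amer. Math. Soc., 2012.

\bibitem[En]{En} T.~Enright, \emph{Analogues of Kostant's
$\mf u$-cohomology formulas for unitary highest weight modules}, J. Reine
Angew. Math. \textbf{392} (1988), 27--36.

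\bibitem[GL]{GL} H.~Garland and J.~Lepowsky, \emph{Lie algebra homology
and the Macdonald--Kac formulas}, Invent. Math. \textbf{34} (1976),
37--76.

\bibitem[HLT]{HLT} P.-Y.~Huang, N.~Lam and T.-M.~To, \emph{Super duality
and homology of unitarizable modules of Lie algebras}, arXiv:1012.1087.

\bibitem[J]{J} E.~Jurisich, \emph{An exposition of generalized Kac--Moody
algebras}, Contemp. Math. \textbf{194} (1996), 121--159.

\bibitem[KS]{KS} M.~Kapranov and V.~Serganova, \emph{An explicit BGG-type
resolution of the spin/oscillator module for $\mf{osp}(2m+1|2n)$},
arXiv:2611.29264.

\bibitem[Ko]{Ko} B.~Kostant, \emph{Lie algebra cohomology and the
generalized Borel--Weil theorem}, Ann. of Math. \textbf{74} (1961),
329--387.

\bibitem[KLO]{KLO} J.-H.~Kwon, S.-M.~Lee and M.~Okado, \emph{Oscillator
representations of quantum affine orthosymplectic superalgebras II},
arXiv:2610.28249.

\bibitem[SS]{SS} S.~Sam and A.~Snowden, \emph{Infinite rank spinor and
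oscillator representations}, arXiv:1604.06368.

\bibitem[SSW]{SSW} S.~Sam, A.~Snowden and J.~Weyman, \emph{Homology of
Littlewood complexes}, Selecta Math. (N.S.) \textbf{19} (2013), 655--698.

\bibitem[Se]{Se} A.~Sergeev, \emph{The tensor algebra of the identity
representation as a module over the Lie superalgebras $\gl(n,m)$ and
$Q(n)$}, Math. USSR Sbornik \textbf{51} (1985), 419--427.

\bibitem[Sm]{Sm} S.~D.~Smith, \emph{Irreducible modules and parabolic
subgroups}, J. Algebra \textbf{75} (1982), 286--289.

\end{thebibliography}

\end{document}
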